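\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{pf}[1][Proof]
      {\medskip\noindent{\bf #1.}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BCUT}{\mathcal{C}_k(1/r,\ldots,1/r)}

\title{A short proof of the quasi-randomness of\\ clique balanced cut properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is quasi-random if every set of its vertices spans about as many edges
as it would in a random graph. Answering a question of Shapira and Yuster and
of Janson, Huang and Lee proved the following for all $r\ge k\ge 3$: if every
partition of a graph into $r$ equal parts is crossed by about the expected
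number of $k$-cliques, then the graph is quasi-random. The known proofs go
through the regularity lemma or the theory of graph limits. We give a short
proof which uses only averaging, polynomial interpolation and one double count.
It treats all $k$ and $r$ at once, and it gives a polynomial dependence between
the error parameters.
\end{abstract}

\section{Introduction}\label{sec_intro}

The random graph $G(n,p)$ has many typical properties, and some of them are so
strong that any graph which has one of them must resemble $G(n,p)$ in many
other ways. This phenomenon is known as \emph{quasi-randomness}. Its study was
started by Thomason \cite{Tho} and by Chung, Graham and Wilson \cite{CGW}.
Write $e(U)$ for the number of edges inside a vertex set $U$. An $n$-vertex
graph $G$ is \emph{$\varepsilon$-close to being $p$-quasi-random} if
\[
 e(U)=\tfrac12\, p|U|^2\pm\varepsilon n^2\qquad\text{for all } U\subseteq V(G).
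\]
Simonovits and S\'os \cite{SS} showed that one can count any fixed nonempty
graph here in place of an edge, and obtain an equivalent notion.

This paper is about counting across cuts. Chung and Graham \cite{CG1,CG2}
proved that having the expected number of edges across every cut with sides
$\alpha n$ and $(1-\alpha)n$ forces quasi-randomness exactly when
$\alpha\ne1/2$. Shapira and Yuster \cite{SY} proved that the count of
$k$-cliques across cuts with prescribed part sizes also forces
quasi-randomness, provided that the sizes are not all equal. They, and
independently Janson \cite{Jan}, asked what happens for equal sizes when
$k\ge3$.

\begin{dfn}\label{dfn_cut}
A \emph{balanced $r$-cut} of an $n$-vertex graph is a partition of its vertices
into $r$ parts, each of size $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$. A set
of vertices \emph{crosses} a partition if its elements lie in different parts.
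For a given $p$, the graph is \emph{$\delta$-close to satisfying $\BCUT$} if
the number of $k$-cliques crossing each balanced $r$-cut is
\[
 \Big(p^{\binom k2}\pm\delta\Big)\binom rk\Big(\frac nr\Big)^k .
\]
\end{dfn}

The question was answered by Huang and Lee \cite{HL}. (That $n$ is large is
implicit in their statement and is assumed in their proof.)

\begin{thm}[\cite{HL}]\label{thm_HL}
Let $p\in(0,1)$ and $r\ge k\ge3$. For each $\varepsilon>0$ there is a
$\delta>0$ such that every sufficiently large graph of density $p$ which is
$\delta$-close to satisfying $\BCUT$ is $\varepsilon$-close to being
$p$-quasi-random.
\end{thm}

Their proof solves a nonlinear system for the densities of a Szemer\'edi
partition, first for triangles and then for larger cliques. It also uses a
structure theorem from \cite{SY}, Gottlieb's theorem on inclusion matrices, and
the Hajnal--Szemer\'edi theorem. Janson and S\'os \cite{JS} found a second
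proof for $r=k$, building on \cite{Jan}. They pass to a graph limit, show that
its clique function has the form $g(x_1)+\cdots+g(x_k)$ almost everywhere, and
reduce the problem to an algebraic system for limits with two types of
vertices. Hatami, Hatami and Li \cite{HHL} generalized the analytic step of
this proof by a variational argument. Recently Wang, Wang and Yue \cite{WWY}
solved the algebraic system for every graph with at least two edges in place of
the clique.

We give a proof which works in the graph $G$ itself and relies on none of these
results. It yields the following statement, which contains
Theorem~\ref{thm_HL} and needs no assumption on the density.

\begin{thm}\label{thm_main}
Let $p\in(0,1)$ and $r\ge k\ge3$. There is a constant $C=C(p,k,r)$ such that
every $n$-vertex graph which is $\delta$-close to satisfying $\BCUT$ is
$\varepsilon$-close to being $p$-quasi-random, where
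\[
 \varepsilon=C\big(\delta+n^{-1/2}\big)^{\frac1{(k-1)(4k+7)}} .
\]
\end{thm}

As far as we know, this is the first polynomial bound for the problem.

Several ideas in the proof come from earlier work. Lemma~\ref{lem_additive} is
a finite form of the additive structure found in \cite{SY} and \cite{JS}; what
we add is a short derivation from a one-parameter family of random cuts.
Combining random subsets with interpolation is a device of Conlon, Fox and
Sudakov \cite[Section~2]{CFS}, who trace it to Shapira \cite{Sha}. The double
count in Lemma~\ref{lem_symmetry}, and its use to compare degrees at the end of
the proof, are adapted from the proof in \cite[Section~2]{CFS} of the
Simonovits--S\'os theorem for cliques. The main new step is
Lemma~\ref{lem_flat}, which shows that the same double count also forces the
additive term to vanish. Like \cite{JS}, it compares two types of vertices.
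However, the types are simply two level sets of a function on $V(G)$, and we do
not need the edges inside or between them to be evenly distributed. This is why
neither a regular partition nor a limit object is required.

Section~\ref{sec_prelim} fixes the notation and collects three elementary
facts. In Section~\ref{sec_count} we count cliques between arbitrary vertex
sets, and in Section~\ref{sec_main} we deduce Theorem~\ref{thm_main}. We close
with some remarks and a question.

\section{Preliminaries}\label{sec_prelim}

From now on $p,k,r$ are fixed as in Theorem~\ref{thm_main}, and $G=(V,E)$ is an
$n$-vertex graph which is $\delta$-close to satisfying $\BCUT$. Put
\[
 q=p^{\binom k2},\qquad m=k-1,\qquad \gamma=\delta+n^{-1/2},\qquad
 \theta=\gamma^{1/(4k+7)} .
\]
The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $p,k,r$. We may
assume that $\gamma$ is sufficiently small in terms of $p,k,r$, since otherwise
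Theorem~\ref{thm_main} holds trivially for a large $C$.

We write $N(x)$ for the neighborhood of $x$, and $e(X,Y)$ for the number of
ordered pairs of adjacent vertices in $X\times Y$, so that $e(U,U)=2e(U)$. The
symbol $\E$ denotes the average over independent uniformly random vertices of
$V$. When only some of the variables are averaged, they appear as a subscript.
For a symmetric function $T:V^k\to\mathbb R$ and functions
$f_1,\ldots,f_k:V\to\mathbb R$, let
\[
 T[f_1,\ldots,f_k]=\E\big[T(x_1,\ldots,x_k)f_1(x_1)\cdots f_k(x_k)\big].
\]
This is a symmetric multilinear form. When a set $U$ is used as an argument, it
stands for its indicator function $\one_U$. Finally, let $K(x_1,\ldots,x_k)$ be
$1$ if $x_1,\ldots,x_k$ are distinct and pairwise adjacent, and $0$ otherwise.

\subsection{Interpolation and polarization}

We use the following two standard facts.

\medskip\noindent
(A) \emph{If a real polynomial of degree at most $k$ is $O(\gamma)$ throughout
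$[0,1/r]$, then all its coefficients are $O(\gamma)$.} Indeed, by Lagrange
interpolation the coefficients are fixed linear combinations of the values at
the points $i/(kr)$, $0\le i\le k$.

\medskip\noindent
(B) \emph{If $T$ is symmetric and $T[f,\ldots,f]=O(\gamma)$ for all
$f:V\to[0,1]$, then $T[U_1,\ldots,U_k]=O(\gamma)$ for all
$U_1,\ldots,U_k\subseteq V$.} Indeed, with
$f_S=\frac1k\sum_{i\in S}\one_{U_i}$, inclusion--exclusion gives
\[
 T[U_1,\ldots,U_k]=\frac{k^k}{k!}\sum_{S\subseteq\{1,\ldots,k\}}
 (-1)^{k-|S|}\,T[f_S,\ldots,f_S].
\]

\subsection{Random cuts}

The cut property extends to cuts in which a vertex may be shared between the
parts.

\begin{lemma}\label{lem_random}
Let $w_1,\ldots,w_r$ be nonnegative functions on $V$ with $w_1+\cdots+w_r=r$
and $\E w_i=1$ for all $i$. Then
\[
 \binom rk^{-1}\sum_{i_1<\cdots<i_k}K[w_{i_1},\ldots,w_{i_k}]=q+O(\gamma).
\]
\end{lemma}

\begin{pf}
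Form a partition $V_1,\ldots,V_r$ by placing each vertex $v$ independently,
choosing $V_i$ with probability $w_i(v)/r$. The vertices of a clique are
distinct, so the expected number of crossing $k$-cliques is exactly $(n/r)^k$
times the sum in the statement.

Each $|V_i|$ has mean $n/r$ and variance at most $n$. Hence the partition can
be turned into a balanced $r$-cut by moving a set of vertices whose expected
size is $O(\sqrt n)$. Moving one vertex changes the number of crossing
$k$-cliques by at most $n^{k-1}$. So the expected number of crossing
$k$-cliques is also $(q\pm\delta)\binom rk(n/r)^k+O(n^{k-1/2})$.
\end{pf}

\section{Counting Cliques}\label{sec_count}

In this section we first show that the number of cliques between any $k$ sets
is determined by the numbers of cliques through single vertices. We then apply
this inside neighborhoods. Define
\[
 \tau(x)=\E_{z_1,\ldots,z_m}K(x,z_1,\ldots,z_m),\qquad h=\tau-\E\tau,
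\]
so that $\E h=0$ and $|h|\le1$, and let
\[
 L(x_1,\ldots,x_k)=q+h(x_1)+\cdots+h(x_k).
\]

\begin{lemma}\label{lem_additive}
For all sets $U_1,\ldots,U_k\subseteq V$, not necessarily disjoint,
\[
 K[U_1,\ldots,U_k]=L[U_1,\ldots,U_k]+O(\gamma).
\]
\end{lemma}

\begin{pf}
Take any $f:V\to[0,1]$, and put $\mu=\E f$ and $u=f-\mu$. For
$\lambda\in[0,1/r]$ let $w=1+\lambda u$, and consider the polynomial
\[
 P(\lambda)=K[w,\ldots,w]=\sum_{j=0}^k c_j\lambda^j,\qquad
 c_j=\binom kj K[\underbrace{u,\ldots,u}_{j},1,\ldots,1].
\]
Since $\E u=0$ and $|u|\le 1$, Lemma~\ref{lem_random} applies to
$w_1=\cdots=w_{r-1}=w$ and $w_r=w-r\lambda u$. The index $r$ occurs in a
$k/r$ fraction of the terms of the sum, and therefore
\[
 q+O(\gamma)=K[w,\ldots,w]-k\lambda K[w,\ldots,w,u]
 =P(\lambda)-\lambda P'(\lambda)=\sum_{j=0}^k(1-j)c_j\lambda^j .
\]
By (A), we get $c_0=q+O(\gamma)$ and $c_j=O(\gamma)$ for all $j\ge2$. The
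remaining coefficient is $c_1=k\,\E[\tau u]=k\,\E[hf]$. As $f=\mu+u$, it
follows that
\[
 K[f,\ldots,f]=\sum_{j=0}^k c_j\mu^{k-j}
 =q\mu^k+k\mu^{k-1}\E[hf]+O(\gamma)=L[f,\ldots,f]+O(\gamma).
\]
Now apply (B) to $T=K-L$.
\end{pf}

Consider the $m$-cliques in the common neighborhood of two vertices $x$ and
$y$. We can view them as $k$-cliques consisting of $x$ and $m$ neighbors of
$y$, or the other way round. Lemma~\ref{lem_additive} gives an estimate for
each view, and the two estimates have to agree.

\begin{lemma}\label{lem_symmetry}
Given $U_1,\ldots,U_m\subseteq V$, let
\[
 F(x,y)=\E_{z_1,\ldots,z_m}\Big[L(x,z_1,\ldots,z_m)
        \prod_{i=1}^m\one_{U_i\cap N(y)}(z_i)\Big].
\]
Then $\E\,|F(x,y)-F(y,x)|=O(\gamma)$.
\end{lemma}

\begin{pf}
Define $M(x,y)$ by the same formula with $K$ in place of $L$. Then $n^mM(x,y)$
counts the tuples in $U_1\times\cdots\times U_m$ which form an $m$-clique
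inside $N(x)\cap N(y)$, so $M(x,y)=M(y,x)$. For every vertex $y$ and every set
$X\subseteq V$, Lemma~\ref{lem_additive} gives
\[
 \E_x\big[\one_X(x)\big(M(x,y)-F(x,y)\big)\big]
 =(K-L)[X,\,U_1\cap N(y),\ldots,U_m\cap N(y)]=O(\gamma).
\]
Use this with $X=\{x:M(x,y)\ge F(x,y)\}$ and with the complement of this set,
and average over $y$. We obtain $\E\,|M(x,y)-F(x,y)|=O(\gamma)$, and the lemma
follows from the symmetry of $M$ and the triangle inequality.
\end{pf}

\section{From Cliques to Edges}\label{sec_main}

We first show that $h$ is small. The idea is to take two sets $A$ and $B$, on
each of which $h$ is nearly constant. By Lemma~\ref{lem_additive}, the
densities $s_j$ of cliques with $j$ vertices in $B$ and $k-j$ in $A$ form an
arithmetic progression. By Lemma~\ref{lem_symmetry}, the ratios $s_1/s_0$,
$s_2/s_1$, $s_3/s_2$ form a geometric progression. For positive numbers, both
can happen only if the $s_j$ are all equal. This is the only step which needs
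$k\ge3$.

\begin{lemma}\label{lem_flat}
$\E|h|=O(\theta)$.
\end{lemma}

\begin{pf}
Let $\sigma=\E|h|$, and assume that $\sigma\ge\theta$, as otherwise we are
done. The positive and negative parts of $h$ both have mean $\sigma/2$ and are
bounded by $1$. Hence at least $\sigma n/4$ vertices have $h\ge\sigma/4$, and
at least $\sigma n/4$ vertices have $h\le-\sigma/4$. Cut each of $[\sigma/4,1]$
and $[-1,-\sigma/4]$ into $\lceil\theta^{-3}\rceil$ equal intervals. By the
pigeonhole principle, there are numbers $a\ge\sigma/4$ and $b\le-\sigma/4$ and
sets $A,B\subseteq V$ with
\[
 |A|,|B|\ge\theta^4n/8,\qquad |h-a|\le\theta^3\ \text{ on }A,\qquad
 |h-b|\le\theta^3\ \text{ on }B .
\]
Put
\[
 s_j=q+(k-j)a+jb\quad(0\le j\le3),
\]
and for every vertex $v$ put
\[
 D_j(v)=\Big(\frac{|N(v)\cap A|}{|A|}\Big)^{m-j}
        \Big(\frac{|N(v)\cap B|}{|B|}\Big)^{j}\quad(0\le j\le2),
\]
where $0^0=1$. Note that $D_0D_2=D_1^2$, and that $L=s_j+O(\theta^3)$ on
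$A^{k-j}\times B^j$.

We need two lower bounds. Since $\gamma\theta^{-4k}\le\theta^3$,
Lemma~\ref{lem_additive} shows that a random tuple in $A^{k-j}\times B^j$ forms
a $k$-clique with probability $s_j+O(\theta^3)$. In particular $s_3\ge-q/2$,
because $\theta$ is small. Together with $s_0\ge q$, this gives
\begin{equation}\label{eq_lower}
 s_0+s_3\ge q/2\qquad\text{and}\qquad s_1=(2s_0+s_3)/3\ge q/2 .
\end{equation}
A tuple in $A^{m}\times B$ can form a clique only if its first vertex is
adjacent to all the others. So the average of $D_1$ over $A$ is at least
$s_1-O(\theta^3)\ge q/3$. As $D_1\le1$, the set
$A'=\{x\in A: D_1(x)\ge q/6\}$ has size at least $q|A|/6$.

For $j=0,1,2$, let $F_j$ be the function from Lemma~\ref{lem_symmetry} for
$m-j$ copies of $A$ and $j$ copies of $B$, and let
$\kappa_j=|A|^{m-j}|B|^j/n^m=\Omega(\theta^{4m})$. For all $x\in A$ and
$y\in B$ we have
\[
 F_j(x,y)=\kappa_j\big(s_j+O(\theta^3)\big)D_j(y),\qquad
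 F_j(y,x)=\kappa_j\big(s_{j+1}+O(\theta^3)\big)D_j(x).
\]
Since $|A'||B|=\Omega(\theta^8n^2)$, Lemma~\ref{lem_symmetry} lets us fix one
pair $x\in A'$, $y\in B$ with
$\sum_{j=0}^2|F_j(x,y)-F_j(y,x)|=O(\gamma\theta^{-8})$. Dividing by $\kappa_j$
and using $\gamma\theta^{-8-4m}=\theta^3$, we get
\begin{equation}\label{eq_three}
 s_jD_j(y)=s_{j+1}D_j(x)+O(\theta^3)\qquad(j=0,1,2).
\end{equation}

All the quantities in \eqref{eq_three} are $O(1)$. Multiplying the equations
for $j=0$ and $j=2$, and squaring the equation for $j=1$, gives
\begin{align*}
 s_0s_2\,D_1(y)^2&=s_1s_3\,D_1(x)^2+O(\theta^3),\\
 s_1^2\,D_1(y)^2&=s_2^2\,D_1(x)^2+O(\theta^3).
\end{align*}
Subtract $s_0s_2$ times the second equation from $s_1^2$ times the first. The
result is
\[
 \big(s_0s_2^3-s_1^3s_3\big)D_1(x)^2=O(\theta^3).
\]
Write $s_0,s_1,s_2,s_3$ as $c+3t,\ c+t,\ c-t,\ c-3t$, where $t=(a-b)/2$. Then
\[
 s_0s_2^3-s_1^3s_3=16ct^3=(s_0+s_3)(a-b)^3 .
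\]
By \eqref{eq_lower} and $D_1(x)\ge q/6$, we conclude that
$(a-b)^3=O(\theta^3)$. Hence $\sigma\le2(a-b)=O(\theta)$.
\end{pf}

Now that $h$ is small, a second application of Lemma~\ref{lem_symmetry}
finishes the proof.

\begin{pf}[Proof of Theorem \ref{thm_main}]
Let $\eta=\theta^{1/m}$. We have to show that
$e(U)=\frac12p|U|^2+O(\eta n^2)$ for every $U\subseteq V$. Let
$d_U(x)=|N(x)\cap U|/n$, and take $U_1=\cdots=U_m=U$ in
Lemma~\ref{lem_symmetry}. By the definition of $L$ we have
$|F(x,y)-q\,d_U(y)^m|\le|h(x)|+m\,\E|h|$, so Lemmas~\ref{lem_symmetry} and
\ref{lem_flat} give
\[
 \E\,|d_U(x)^m-d_U(y)^m|=O(\theta).
\]
Since $|\xi-\zeta|^m\le|\xi^m-\zeta^m|$ for $\xi,\zeta\ge0$, Jensen's
inequality yields $\E\,|d_U(x)-d_U(y)|=O(\eta)$. Thus for all
$X,U\subseteq V$,
\[
 e(X,U)-\frac{|X|}{n}\,e(V,U)
 =n^2\,\E\big[\one_X(x)\big(d_U(x)-d_U(y)\big)\big]=O(\eta n^2).
\]
Apply this estimate once more, to $e(V,U)=e(U,V)$. With $\rho=e(V,V)/n^2$, we
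obtain
\begin{equation}\label{eq_final}
 e(X,U)=\rho|X||U|+O(\eta n^2)\qquad\text{for all }X,U\subseteq V .
\end{equation}
Taking $X=U$, we see that it only remains to show that $\rho=p+O(\eta)$.

This is immediate if $G$ has density $p$, as in Theorem~\ref{thm_HL}. In
general, write $K$ as the product of the $\binom k2$ indicators of the events
$x_ix_j\in E$, and replace these factors by $\rho$ one at a time. When the
factor for $x_ix_j$ is replaced, fix all the other variables. The product of
the other factors is then a constant in $[0,1]$ times $\one_X(x_i)\one_U(x_j)$
for some sets $X$ and $U$, so by \eqref{eq_final} the replacement changes the
average by $O(\eta)$. Also $\E K=q+O(\gamma)$, by Lemma~\ref{lem_additive} with
all sets equal to $V$. Therefore
\[
 p^{\binom k2-1}|\rho-p|\le\Big|\rho^{\binom k2}-p^{\binom k2}\Big|=O(\eta),
\]
which completes the proof.
\end{pf}

\section{Concluding Remarks}

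The system of equations that Huang and Lee obtain for triangles has
non-constant solutions with one exceptional part, and these complicate their
argument. In such a solution, the densities of triangles with $0$, $1$ and $2$
vertices in the exceptional part form an arithmetic progression. Their
equations do not involve triangles with all three vertices in one part. In our
proof such cliques enter through $s_3$, and no exceptional case arises.

The same solutions show that the dependence in Theorem~\ref{thm_main} cannot be
made linear, in contrast with the result of \cite{CFS} for cliques inside
subsets. Let $k=3$ and $p=1/2$. Fix a small $\beta>0$, put
$c=(1+9\beta)^{-1/3}$, and choose a set $S$ of $\lfloor\beta n\rfloor$
vertices, where $n$ is large. Join each pair independently with probability
$c/2$, $c$ or $7c/8$, according to whether it has $0$, $1$ or $2$ vertices in
$S$. A triple with $j\le2$ vertices in $S$ is then a triangle with probability
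$c^3(1+3j)/8$. Among the triples crossing a given balanced $r$-cut, the average
of $j$ is $3\beta+o(1)$, and the proportion with $j=3$ is $O(\beta^3)$. So the
expected proportion of triangles among them is $1/8+O(\beta^3)$. By the
Hoeffding--Azuma inequality, a deviation of $\beta^3$ from this expectation has
probability $e^{-\Omega(\beta^6n^2)}$, and there are at most $r^n$ cuts. Hence
with high probability the graph satisfies the hypothesis of
Theorem~\ref{thm_main} with $\delta=O(\beta^3)$, while the complement of $S$
has edge density $c/2+o(1)=1/2-\Omega(\beta)$. Thus in this case the exponent
in the theorem cannot exceed $1/3$.

We chose our exponent to keep the proof short, and we do not know the best one.

\begin{ques}
Does Theorem~\ref{thm_main} hold with
$\varepsilon=C(\delta+n^{-1/2})^{1/3}$ for all $r\ge k\ge3$?
\end{ques}

\end{document}
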